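\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ST}{\textsc{Steiner Tree}}
\newcommand{\cK}{\mathcal{K}}

\title{Steiner Tree in Polynomial Time when Terminals Avoid\\ Any Rooted Planar Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a graph $H$ on $h$ vertices, and consider the instances of Steiner Tree that have no minor model of $H$ with a terminal in each branch set. We show that for every planar $H$ these instances can be solved in $O_H(n^{ch})$ time, where $c$ is an absolute constant. For every non-planar $H$ the problem is NP-hard. This extends the polynomial time algorithm of Groenland, Nederlof and Koana [IPEC 2024] from $H=K_4$ to the largest possible range, and answers a question of Gorsky, Protopapas and Wiederrecht. We also show that, when $H$ is a grid, such instances can encode every binary constraint satisfaction problem whose number of constraints is a small constant times $h$.
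\end{abstract}

\section{Introduction}

An instance of \ST{} consists of an $n$-vertex graph $G$, a weight $w_e\ge 0$ for each edge $e$, and a set $T\subseteq V(G)$ of \emph{terminals}. The goal is to find a tree of minimum weight that contains $T$. The problem is NP-hard on planar graphs~\cite{GJ}, but it becomes tractable when the position of the terminals is restricted. Dreyfus and Wagner~\cite{DW} solve it in $3^{|T|}n^{O(1)}$ time. Erickson, Monma and Veinott~\cite{EMV} solve it in $n^{O(p)}$ time on plane graphs whose terminals lie on $p$ faces. Kisfaludi-Bak, Nederlof and van Leeuwen~\cite{KNL} improved this to $2^{O(p)}n^{O(\sqrt p)}$ and proved that the problem is W[1]-hard with parameter $p$.

\paragraph*{Rooted Minors.}
Restrictions of this kind can be expressed without an embedding. A \emph{model} of a graph $H$ in $G$ is a family of disjoint connected \emph{branch sets}, one for each vertex of $H$, such that adjacent vertices of $H$ have branch sets joined by an edge. It is a \emph{$T$-rooted $H$-minor} if every branch set meets $T$.

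Groenland, Nederlof and Koana~\cite{GNK} gave an $O(n^4)$ time algorithm for instances without a $T$-rooted $K_4$-minor, and asked which other excluded rooted minors give polynomial time. Outerplanar $H$ are covered by an algorithm of Jansen and Swennenhuis~\cite{JS} together with the structural results in~\cite{MSW,HLMR}. Protopapas, Thilikos and Wiederrecht~\cite{PTW} described the structure of instances without a $T$-rooted $k\times k$ grid, that is, of \emph{bidimensionality} less than $k$. Gorsky, Protopapas and Wiederrecht~\cite{GPW} proved polynomial bounds for this description. They asked whether \ST{} can be solved on such instances in $f(k)n^{g(k)}$ time, for computable $f$ and $g$~\cite[Section~1.2]{GPW}. An algorithm of this form was recently found for the problem of finding a cycle through all terminals~\cite{BCW}.

\paragraph*{Our Results.}
We answer the question for \ST. The notation $O_H(\cdot)$ hides a factor that depends only on $H$.

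\begin{theorem}\label{thm:main}
There is a constant $c$ such that, for every planar graph $H$ on $h$ vertices, \ST{} without a $T$-rooted $H$-minor can be solved in $O_H(n^{ch})$ time. Moreover, there is a single algorithm that, given $k$, solves \ST{} without a $T$-rooted $k\times k$ grid minor in $2^{k^{O(1)}}n^{k^{O(1)}}$ time.
\end{theorem}

The first bound gives exponent $O(k^2)$ for the $k\times k$ grid, but its hidden factor is not explicit. The second bound has the computable form asked for in~\cite{GPW}. We do not optimize $c$, and for $H=K_4$ the algorithm of~\cite{GNK} remains faster.

If $H$ is not planar, then every planar instance avoids $H$ and the problem is NP-hard. So the range of $H$ in Theorem~\ref{thm:main} cannot be enlarged unless $\mathrm P=\mathrm{NP}$. More generally, call a class of pairs $(G,T)$ \emph{closed under rooted minors} if it is closed under deleting vertices and edges, removing vertices from $T$, and contracting edges (the new vertex is a terminal if one of the two ends was). If such a class omits a pair $(H,T')$, then none of its members has a $T$-rooted $H$-minor. This gives a dichotomy.

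\begin{corollary}
On a class that is closed under rooted minors, \ST{} is NP-hard if the class contains all pairs $(G,T)$ with $G$ planar, and is solvable in polynomial time otherwise.
\end{corollary}

The planar algorithm of~\cite{KNL} might suggest that the exponent should be $O(\sqrt h)$. The following reduction shows that the square root saving does not come for free in our setting.

\begin{theorem}\label{thm:lower}
A binary constraint satisfaction problem with $m$ constraints and domain size $N$ can be reduced in polynomial time to an instance of \ST{} that has $mN^{O(1)}$ vertices and no $T$-rooted $k\times k$ grid minor, where $k=O(\sqrt m)$.
\end{theorem}

Thus an exponent $o(h)$ in Theorem~\ref{thm:main} would give an exponent $o(m)$ for all binary constraint satisfaction problems with $m$ constraints. Marx~\cite{Marx} excluded the exponent $o(m/\log m)$ under the Exponential Time Hypothesis. Since a refutation of that hypothesis has been announced~\cite{ETH}, we claim only the reduction and not a running time lower bound.

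\paragraph*{Our Approach.}
The algorithms of~\cite{EMV,GNK} order the terminals so that each subtree of the solution covers an interval. No such order exists in our setting. For example, a grid whose second row consists of terminals avoids a fixed rooted planar minor, but an edge of a spanning tree can split its terminals arbitrarily. Instead, we compute a virtual tree $A$ through the terminals such that $S\cup A$ has small treewidth for \emph{every} spanning tree $S$ of $G$. A small separator splits $A$, and hence $T$, in only a few ways. We can therefore run a dynamic program over all separators without knowing $S$. Studying the union of the unknown solution with a known graph is an idea from Klein and Marx~\cite{KM} and from~\cite{KNL}, where the known graph consists of the boundaries of the terminal faces.

We obtain $A$ from the structure theorem of~\cite{PTW,GPW}, and this already gives an exponent polynomial in $h$. Most of our work goes into making the exponent linear. We show that apices and the width of vortices affect only the constant factor. We then cut the surfaces along short curves, as is customary since the work of Robertson and Seymour~\cite{RS11,RS12}. A surface that cannot be cut further has Euler genus $g<2h$, and only $p=O(h^2/(g+1))$ of its vortices matter, since otherwise we find a rooted $H$-minor. The resulting exponent is $O(\sqrt{(g+1)(g+p)})=O(h)$.

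\section{Preliminaries}

We assume that $G$ is simple and connected, that $T\neq\emptyset$, and that weights can be added and compared in constant time. Embedded graphs may have parallel edges. We write $[n]=\{1,\dots,n\}$, and $N(X)$ and $N[X]$ for open and closed neighborhoods. Two vertex sets \emph{touch} if they intersect or are joined by an edge. In any tree decomposition, a family of pairwise touching connected sets has a bag that meets all of them.

\paragraph*{The structure theorem.}
In a tree decomposition, an \emph{adhesion set} is the intersection of two adjacent bags. The \emph{torso} at a node is the graph induced by its bag, with each of its adhesion sets made into a clique.

A graph has an \emph{$\alpha$-near-embedding} if deleting at most $\alpha$ vertices, the \emph{apices}, leaves a graph $G_0\cup G_1\cup\dots\cup G_\ell$ with $\ell\le\alpha$ of the following form. The graph $G_0$ is embedded in a surface of Euler genus at most $\alpha$. The \emph{vortices} $G_1,\dots,G_\ell$ are pairwise disjoint. The vertices that a vortex shares with $G_0$, its \emph{rim vertices}, lie on a face of $G_0$ in a cyclic order $v_1,\dots,v_s$. The vortex has a path decomposition $X_{v_1},\dots,X_{v_s}$ with $v_j\in X_{v_j}$ and $|X_{v_j}|\le\alpha$. Its other vertices are called \emph{interior}.

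\begin{theorem}[\cite{PTW}; polynomial bounds in {\cite[Theorem 1.1]{GPW}}]\label{thm:structure}
Suppose that $G$ has no $T$-rooted $k\times k$ grid minor. For some $\alpha=k^{O(1)}$, one can compute in $2^{k^{O(1)}}n^{O(1)}$ time a tree decomposition of $G$ whose adhesion sets have size at most $\alpha$, and in which each node is of one of two kinds.
\begin{itemize}
\item It is a leaf, and all terminals in its bag also lie in the neighboring bag.
\item Its torso comes with an $\alpha$-near-embedding in which every marked vertex is an apex or an interior vertex of a vortex. A vertex of the bag is \emph{marked} if it is a terminal, or if it lies in an adhesion set behind which there is a terminal that is not in the bag.
\end{itemize}
\end{theorem}

The marked vertices are the colored vertices of the colorful torso of~\cite{PTW}. We call the nodes that are not of the second kind \emph{exceptional}.

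\paragraph*{Minors on surfaces.}
An embedding is \emph{cellular} if all faces are open discs. The \emph{radial graph} of a cellular embedding has a node for each vertex and each face, and an edge for each corner. It is drawn in the same surface.

A tangle of order $\theta$ in a cellularly embedded graph is \emph{respectful} if every simple closed curve that meets the graph only in vertices, and in fewer than $\theta$ of them, bounds a disc whose content is a small side of the tangle. The curve \emph{encloses} this disc. The \emph{distance} between two distinct vertices is half the least length of a closed walk in the radial graph that passes through or encloses each of them, truncated at $\theta$. This is a metric~\cite{RS11}. The next result is due to Robertson and Seymour~\cite{RS12}; it is stated in this form in~\cite[Theorem~27]{DT}.

\begin{theorem}\label{thm:routing}
For every graph $M$ embedded in a surface $\Sigma$ there is a number $\theta_0$ with the following property. Let $\Gamma$ be cellularly embedded in $\Sigma$ with a respectful tangle of order at least $\theta_0$. Let $u_z$, for $z\in V(M)$, be vertices of $\Gamma$ at pairwise distance at least $\theta_0$. Then $\Gamma$ has a model of $M$ in which each $u_z$ lies in the branch set of $z$.
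\end{theorem}

After increasing $\theta_0$, it is enough to prescribe $u_z$ for only some of the vertices $z$. Indeed, adjacent vertices have distance at most $2$, and for every vertex there is an edge at the maximum possible distance from it~\cite[(8.12)]{RS11}. Hence there are as many pairwise distant vertices as we wish, and each prescribed vertex is close to at most one of them.

We also use the two paths theorem of Seymour~\cite{Seymour} and Thomassen~\cite{Thomassen}, in the form given in~\cite{FW}.

\begin{theorem}\label{thm:twopaths}
Let $y_1,\dots,y_4$ be distinct vertices of a graph $J$ that has no disjoint $y_1$--$y_3$ and $y_2$--$y_4$ paths. Then $J$ is a spanning subgraph of a graph $J^+$ of the following form. Start from a plane graph that contains $y_1,\dots,y_4$ and in which every triangle bounds a face. For each triangle $\tau$, add a possibly empty clique $W_\tau$ of new vertices and join it completely to $\tau$.
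\end{theorem}

Graphs with $s$ vertices and Euler genus $g$ have treewidth $O(\sqrt{(g+1)s})$~\cite{GHT}. We need the following consequence. Its planar case is essentially in~\cite{KNL}, and the proof is a standard argument with a spanning forest and the dual graph, as in~\cite{Eppstein,MP}.

\begin{lemma}\label{lem:tw}
Let $Q$ be a graph of Euler genus at most $g$, and let $P$ be a set of $p\geq1$ vertices such that $Q-N[P]$ is a forest. Then $Q$ has treewidth $O(\sqrt{(g+1)(g+p)})$.
\end{lemma}
\begin{proof}
We may assume that $Q$ is connected, is not a tree, and is cellularly embedded with Euler genus $g$. Then the boundary of every face contains a cycle, and so it meets $N[P]$. Put a new vertex in each face and join it to all corners. In the resulting triangulation every vertex is within distance $3$ of $P$. So there is a spanning forest of depth at most $3$ whose roots are the vertices of $P$.

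Let $Q^*$ be the dual of the triangulation without the edges that cross the forest. It is connected, and by Euler's formula its cycle rank is $g+p-1$. Removing leaves and suppressing vertices of degree two leaves at most $2(g+p)$ vertices. Hence $Q^*$ has treewidth $O(\sqrt{(g+1)(g+p)})$.

In a tree decomposition of $Q^*$, replace each triangle by its three vertices and their ancestors, at most $12$ vertices in total. A vertex $v$ is contributed by exactly the triangles incident with the subtree of $v$. These are connected in $Q^*$, because a closed walk around that subtree visits all of them and crosses the forest at most once. Every edge lies on a triangle, so we obtain a tree decomposition of the triangulation.
\end{proof}

\section{Decomposing a spanning tree within one torso}\label{sec:structure}

In this section and the next, $H$ is a planar graph on $h$ vertices and $G$ has no $T$-rooted $H$-minor. By passing to a planar supergraph, we may assume that $H$ is connected and $h\ge4$. As $H$ is a minor of some grid, Theorem~\ref{thm:structure} applies with $\alpha$ depending only on $H$. We also use a constant $\theta>\alpha$, which depends only on $H$ and is chosen in Section~\ref{ssec:holes}.

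For this section, fix a node that is not exceptional, its bag $U$, the near-embedding of its torso, and a set $Z_0\subseteq U$ that contains the apices.

\subsection{Pieces}\label{ssec:pieces}

A \emph{flap} is a component of $G-U$. Its neighborhood is a clique of the torso with at most $\alpha$ vertices. Two vertices of $U$ are \emph{linked} if they are adjacent in $G$ or are neighbors of a common flap. Delete from $G_0$ all edges whose ends are not linked. For each vortex, draw a \emph{rim path} $v_1\dots v_s$ of new edges along the boundary of an empty disc in the face of the vortex. Call the resulting embedded graph $\Gamma_0$.

For each vertex $v$ of $\Gamma_0$ that is not a rim vertex, put $X_v=\{v\}$. For $Y\subseteq V(\Gamma_0)$ and $x\in U\setminus Z_0$, let
\[
X(Y)=\bigcup_{v\in Y}X_v,\qquad I_x=\{v\in V(\Gamma_0):x\in X_v\}.
\]
The set $I_x$ is $\{x\}$ or a subpath of a rim path. If $x$ and $x'$ are linked, then $I_x$ and $I_{x'}$ touch.

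A \emph{piece} is a pair $(Y,D)$, where $Y\subseteq V(\Gamma_0)$ and $D$ is a component of $G-Z$, for $Z=Z_0\cup X(Y)$, that meets both $T$ and $U$. We associate the following objects with a piece.
\begin{itemize}
\item Deleting $Y$ splits the rim paths into subpaths. The \emph{segments} are those subpaths that contain a vertex $v$ with $X_v\cap D\ne\emptyset$.
\item The graph $\Gamma$ is the subgraph of $\Gamma_0$ induced by the segments and the non-rim vertices in $D$. It avoids $Y$, it contains $I_x$ for all $x\in D\cap U$, and it is connected because $D$ is. Its rim vertices need not lie in $D$.
\item The surface $\Sigma$ is obtained from a thin neighborhood of $\Gamma$ by gluing a disc to each boundary circle. So $\Gamma$ is cellular in $\Sigma$.
\item Each segment borders a face of $\Gamma$ on the side of its vortex. These faces are the \emph{holes}. We fix a point in each hole, its \emph{puncture}. A vortex vertex $x\in D$ \emph{belongs} to the hole of the segment that contains $I_x$.
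\item The \emph{complexity} of the piece is $\mu=g+p$, where $g$ is the Euler genus of $\Sigma$ and $p$ is the number of holes.
\end{itemize}

An \emph{item} is a terminal in $D\cap U$, or a flap $F\subseteq D$ that contains a terminal. In the second case $N(F)\cap D$ is a nonempty clique of the torso. By Theorem~\ref{thm:structure} it consists of interior vortex vertices, so it lies in one bag of a vortex. Hence we can \emph{place} each item at a vertex $v$ of a segment such that $X_v$ contains the terminal, respectively the set $N(F)\cap D$. A hole is \emph{red} if an item is placed on one of its segments. Every piece has a red hole.

A connected subgraph $K$ of $\Gamma$ is \emph{full} if each of its faces in $\Sigma$ is an open disc with at most one puncture. Equivalently, every closed curve in the punctured surface is homotopic there to a closed walk in $K$. For $Y'\subseteq V(\Gamma)$, the \emph{subpieces} for $Y'$ are the pieces $(Y\cup Y',D')$ with $D'\subseteq D$. Their graphs $\Gamma'$ are subgraphs of $\Gamma-Y'$.

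\begin{lemma}\label{lem:complexity}
Every piece has complexity $\mu\le2\alpha$. Every subpiece has complexity $\mu'\le\mu$. If $\mu'=\mu$, then $\Gamma'$ is full and meets a segment of every hole of $\Gamma$.
\end{lemma}
\begin{proof}
Remove a thin neighborhood of $\Gamma'$ from $\Sigma$. Let the $j$-th component of the remainder have Euler genus $\gamma_j$ and $b_j$ boundary circles. Comparing Euler characteristics gives
\[
g-g'=\sum_j\bigl(\gamma_j+2(b_j-1)\bigr).
\]
Let $p^*\le p$ be the number of components that contain the puncture of a hole with a segment meeting $\Gamma'$. Each hole of $\Gamma'$ arises from a boundary circle of such a component, so $p'\le p^*+\sum_j(b_j-1)$. Therefore $\mu-\mu'\ge p-p^*+\sum_j(\gamma_j+b_j-1)$, which proves the claims on subpieces. The same count in the original surface, with one puncture per vortex, gives $\mu\le2\alpha$.
\end{proof}

We say that $Y'$ \emph{reduces} the piece if all subpieces for $Y'$ have complexity less than $\mu$. Let $R$ be the radial graph of $\Gamma$, drawn so that the nodes of the holes are their punctures. Fix a breadth-first search tree of $R$ from each of its nodes. The following sets $Y'$ are the \emph{candidates}.
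\begin{itemize}
\item[(C1)] The vertices of $\Gamma$ on at most four paths in one of these trees, each of which starts at the root and has length at most $2\theta$.
\item[(C2)] For each $W\subseteq D$ with $|W|\le h$, a set formed by choosing one vertex of $I_x$ for each $x\in W\cap U$, and for each $x\in N(F)\cap D$ such that $F$ is a flap meeting $W$.
\end{itemize}
Note that the subpieces for a candidate of type (C2) avoid $W$. A piece is \emph{irreducible} if no candidate reduces it.

Finally, we define the part of the virtual tree that a piece contributes. Create a new vertex $a_v$ for each vertex $v$ on a segment that carries an item, and one more new vertex $a_D$. The \emph{spine} is a path that starts at $a_D$ and then visits the vertices $a_v$, segment by segment, each segment in its own order. Let $E_D$ consist of $a_D$ and the vertices $a_v$ for which $v$ is an end of a segment.

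The rest of this section proves the following lemma.

\begin{lemma}\label{lem:width}
Let $(Y,D)$ be a piece, let $D^\circ$ be $D$ without the flaps that contain a terminal, and let $S$ be a spanning tree of $G$. The union of $S[Z\cup D^\circ]$ and the spine has a tree decomposition with the following properties.
\begin{enumerate}
\item Every bag contains $Z\cup E_D$. The rest of the bag is covered by $\kappa$ sets, each of which is a singleton, a set $X_v$, or the neighborhood of a flap.
\item For every spine vertex $a_v$, some bag contains $(X_v\cap D)\cup\{a_v\}$.
\end{enumerate}
Here $\kappa=O(\alpha)$ for every piece, and $\kappa=O(h)$ if the piece is irreducible.
\end{lemma}

\subsection{Finding patterns in an irreducible piece}\label{ssec:patterns}

In Sections~\ref{ssec:patterns} and~\ref{ssec:holes} the piece is irreducible and $\mu\ge3$. In particular, $\Sigma$ is not a sphere with at most two punctures.

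Call a connected subset of $\Sigma$ \emph{trivial} if it lies in an open disc with at most one puncture. Since $\mu\geq3$, a trivial subgraph is not full. For the same reason, a trivial cycle bounds exactly one closed disc with at most one puncture, which we call its \emph{inside}. A connected set that is disjoint from a full subgraph is trivial, so any two full subgraphs intersect.

\begin{lemma}\label{lem:robust}
If $Y'\subseteq V(\Gamma)$ and $|Y'|<\theta$, then $\Gamma-Y'$ has a full component.
\end{lemma}
\begin{proof}
No candidate reduces the piece, so by Lemma~\ref{lem:complexity} each candidate is avoided by some full subgraph. Hence a connected subgraph of $R$ is trivial if its vertices in $\Gamma$ lie in one candidate.

Let $B$ be the subgraph of $R$ induced by the nodes within distance $2\theta$ of some node $x$. We claim that $B$ is trivial. Consider the search tree from $x$. Every fundamental cycle of $B$ lies in the union of two root paths and an edge, so it is trivial by (C1). Let $\widehat B$ be the union of $B$ and the insides of these cycles. If $\widehat B$ contained two punctures, then a connected union of at most four root paths and two edges would pass through or enclose both. This union would not be trivial, contrary to (C1). So $\widehat B$ has at most one puncture. It is simply connected, since it is obtained from $B$ by adding disc faces and all fundamental cycles are contractible in it. As $\mu\ge3$, it is not all of $\Sigma$. Thus a thin neighborhood of $\widehat B$ is a disc, which proves the claim.

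Let $R'$ be the subgraph of $R$ induced by $Y'$ and all face nodes. Each component of $R'$ has diameter less than $2\theta$, so it is trivial. Add to each component the insides of its cycles. The resulting sets are simply connected, contain at most one puncture each, and are pairwise nested or disjoint, because insides are unique. The complement of their union is therefore a single face $\Omega$ of $R'$, and every closed curve of the punctured surface can be pushed into $\Omega$.

A face of $R'$ is either a single quadrilateral of $R$, or it deformation retracts onto a component of $\Gamma-Y'$. The punctured surface is not simply connected, so $\Omega$ is of the second kind, and its component is full.
\end{proof}

Several edges of $\Gamma$ may come from the same flap, and then they cannot be used independently in $G$. We now prepare for this. A flap $F\subseteq D$ is \emph{near} if $N(F)\cap D$ contains a vortex vertex, and \emph{far} otherwise. Far flaps contain no terminals. For a far flap, $N(F)\cap D$ is a clique of $\Gamma$ on non-rim vertices. This clique is trivial by Lemma~\ref{lem:robust}, as $\theta>\alpha$. Call its triangles \emph{flap triangles}, and call a vertex \emph{buried} if it lies strictly inside some flap triangle. A $K_4$ drawn in a disc has one vertex inside the triangle of the other three. Thus
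\begin{equation}\label{eq:three}
\text{every far flap has at most three neighbors in $D$ that are not buried.}
\end{equation}

No flap triangle has a puncture inside. Otherwise its vertex set, which is a candidate of type (C2), would reduce the piece by Lemma~\ref{lem:complexity}: a graph $\Gamma'$ inside the triangle is not full, and a graph $\Gamma'$ outside it misses all segments of one hole. In particular, no rim vertex is buried.

Let $\Gamma^-$ be $\Gamma$ without the buried vertices. A walk that enters and leaves the inside of a flap triangle can be shortcut, using at most one edge of the triangle and no new vertices. This does not change its homotopy class in the punctured surface. Hence Lemma~\ref{lem:robust} also holds for $\Gamma^-$. In particular, $\Gamma^-$ is cellular in $\Sigma$.

\begin{lemma}\label{lem:pattern}
Let $M$ be a graph of maximum degree three drawn in $\Sigma$, and let $z_1,\dots,z_p$ be points in distinct faces of $M$. Suppose that $\theta$ is large enough in terms of this drawing. Then a homeomorphism of $\Sigma$ maps the drawing of $M$ onto a subgraph of $\Gamma^-$, and for each $i$ it maps the face containing $z_i$ onto a face containing the $i$-th hole.
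\end{lemma}
\begin{proof}
For $|Y'|<\theta$, the full component of $\Gamma^--Y'$ is unique, and it can only shrink when $Y'$ grows. For each separation of order less than $\lfloor\theta/3\rfloor$, delete the separator and declare the side without the full component to be small. Three small sides all avoid the full component for the union of their separators, so this defines a tangle. It is respectful, because a curve through fewer than $\lfloor\theta/3\rfloor$ vertices lies in a disc face of the corresponding full component.

Choose a rim vertex $u_i$ on the $i$-th hole. Suppose that a closed radial walk with fewer than $\lfloor\theta/3\rfloor$ vertices of $\Gamma^-$ passes through or encloses both $u_i$ and $u_j$, where $i\ne j$. Delete the vertices of the walk. One face of the full component then contains $u_i$ and $u_j$, and hence two holes, a contradiction. So the vertices $u_i$ are distinct and at pairwise distance $\lfloor\theta/3\rfloor$.

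Extend a subdivision of $M$ to a simplicial triangulation of $\Sigma$ that has $z_1,\dots,z_p$ as vertices, and let $M^+$ be its barycentric subdivision. Every triangle of $M^+$ bounds a face. By Euler's formula, all faces of any embedding of $M^+$ in $\Sigma$ are triangles, so this embedding is unique up to homeomorphism. Theorem~\ref{thm:routing} gives a model of $M^+$ in $\Gamma^-$ with $u_i$ in the branch set of $z_i$. Contracting spanning trees of the branch sets must yield the unique embedding. Since $M$ has maximum degree three, the model therefore contains a subdivision of $M$ that is drawn like $M$. The vertex $u_i$, and with it the $i$-th hole, lies in the face that corresponds to $z_i$.
\end{proof}

\subsection{Few holes matter}\label{ssec:holes}

We now choose the pattern $M$. Fix disjoint closed discs $\Delta_1,\dots,\Delta_p$ in $\Sigma$. On the boundary of each disc fix $h$ \emph{ports}, named $y_1,\dots,y_h$ in cyclic order. Let $H'$ be $H$ with every edge subdivided once.

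An \emph{assignment} declares some of the discs to be \emph{sources}, and $q$ other discs to be \emph{crossings}. A source $\Delta_i$ uses its ports $y_1,\dots,y_{h_i}$, where $h_i\geq1$ and $\sum_ih_i=h$. A crossing may use its ports $y_1,\dots,y_4$. A \emph{layout} for the assignment is a graph drawn in $\Sigma$ that meets the discs only in these ports, and that has the following property. After adding the edges $y_1y_3$ and $y_2y_4$ at each crossing, it contains a model of $H'$ in which the branch set of every vertex of $H$ contains a port of a source.

\begin{lemma}\label{lem:layout}
An assignment has a layout if it has $h$ sources, or $g\ge2h$, or $(g+1)q\ge36h^2$.
\end{lemma}
\begin{proof}
Any family of disjoint discs can be mapped to any other of the same size by a homeomorphism of $\Sigma$. Reflecting a source or a crossing does no harm. So we are free to position the discs.

Draw $H$ in a disc. We have to join the $h$ used ports of the sources to the $h$ vertices of $H$ by disjoint curves, which we call \emph{wires}. If there are $h$ sources, we put one next to each vertex.

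Otherwise let $s=\min\{h,\max\{1,\lceil g/2\rceil\}\}$. Whether or not $\Sigma$ is orientable, it contains a disc with $s-1$ handles attached. Take a closed curve that runs closely around a spanning tree of $H$. It passes all vertices, always on the same side, and it crosses edges of $H$ at most $6h$ times. Choose $s$ disjoint arcs of this curve, and assign each vertex to an arc that passes it, with at most $\lceil h/s\rceil$ vertices per arc.

Put all sources and one foot of each handle at the start of the first arc. Put the other feet at the starts of the other arcs. The wires leave the sources in one parallel bundle, which splits into $s$ bundles, one per arc. All but the first pass through their handles. Each bundle then follows its arc, and the wire nearest to the tree leaves the bundle whenever a vertex assigned to the arc is reached.

If $s=h$, as is the case when $g\geq 2h$, then the arcs can be so short that no wire crosses an edge. If $s<h$, then $s\ge(g+1)/3$, and wires cross edges at most
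\[
6h\lceil h/s\rceil\le 12h^2/s\le36h^2/(g+1)\le q
\]
times. We put a crossing at each of these points, and subdivide edges as needed.
\end{proof}

Inside each $\Delta_i$, the graph $M$ is a cylindrical wall. It has disjoint concentric cycles $C_{-1},C_0,C_1,\dots,C_h$ around a point $z_i$, with $C_h=\partial\Delta_i$. It also has $h$ disjoint \emph{spokes}, which are paths that meet all these cycles and end at the ports. Outside the discs, attach a short edge to every port. For each of the finitely many assignments that have a layout, draw one layout that reaches the ports along these edges. Overlay these drawings in general position, turn intersection points into vertices, and split vertices until the maximum degree is three. This completes $M$.

Up to homeomorphism there are finitely many pairs $(\Sigma,p)$ with $g+p\le2\alpha$. We fix one graph $M$ for each pair, and we choose $\theta$ so that Lemma~\ref{lem:pattern} applies to all of them. From now on we identify $M$ and its discs with their images, so that $M\subseteq\Gamma^-$.

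Let $G'$ be obtained from $G[D]$ by deleting every far flap and making its neighbors in $D$ a clique. The segments of hole $i$ lie on or inside the cycle $C_{-1}$ of $\Delta_i$, so their neighbors in $\Gamma$ lie on or inside $C_0$. In particular, no edge of $\Gamma$ joins segments of different holes, and so the vortex vertices in $D$ adjacent to one near flap all belong to the same hole.

The \emph{core} of hole $i$ consists of the vortex vertices that belong to it and the near flaps adjacent to them. The neighbors of this core in $G'$ lie on or inside its cycle $C_0$. Without the cores, $G'$ is a subgraph of $\Gamma$, and it contains every edge of $\Gamma$ that has an end outside all the cycles $C_0$. All terminals of $G'$ lie in cores of red holes.

Let $J_i$ be the subgraph of $G'$ formed by the core of hole $i$, its incident edges, and everything else in $G'$ that is drawn in $\Delta_i$. The graphs $J_i$ are pairwise disjoint. Each contains its cycles $C_1,\dots,C_h$ and its spokes from $C_1$ outwards. Hole $i$ is \emph{crossed} if it is not red and $J_i$ has disjoint $y_1$--$y_3$ and $y_2$--$y_4$ paths. A hole is \emph{live} if it is red or crossed.

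\begin{lemma}\label{lem:few}
There are fewer than $h$ red holes, $g<2h$, and the number $q$ of crossed holes satisfies $(g+1)q<36h^2$.
\end{lemma}
\begin{proof}
We first choose sources such that, for each source $\Delta_i$, the graph $J_i$ has $h_i$ disjoint paths from $T$ to $y_1,\dots,y_{h_i}$. If there are at least $h$ red holes, we take $h$ of them, each with $h_i=1$. The paths exist because $G'$ is connected.

Suppose there are fewer red holes. We claim that $G'$ has $h$ disjoint paths from $T$ to $\bigcup_i\partial\Delta_i$. If not, then by Menger's theorem a set $W$ of fewer than $h$ vertices meets all such paths. Consider a subpiece for the candidate (C2) given by $W$. Its set $D'$ avoids $W$ and contains a terminal. A path in $D'$ between vertices of $G'$ gives a path in $G'$ on a subset of its vertices, so $D'$ avoids every $\partial\Delta_i$. Its graph $\Gamma'$ then avoids every $\partial\Delta_i$ too, and it contains a rim vertex. Hence $\Gamma'$ lies in one $\Delta_i$ and is not full. So the candidate reduces the piece, a contradiction.

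Stop each of the $h$ paths when it first reaches some $\partial\Delta_i$, and let $h_i$ be the number of paths in $J_i$. Each of them meets all of $C_1,\dots,C_h$. Deleting fewer than $h_i$ vertices of $J_i$ leaves one of these paths, one of these cycles and one of the first $h_i$ spokes intact. By Menger's theorem, $J_i$ has $h_i$ disjoint paths from $T$ to $y_1,\dots,y_{h_i}$. The discs with $h_i>0$ are our sources.

Take the discs of the crossed holes as crossings. If the lemma fails, then this assignment has a layout by Lemma~\ref{lem:layout}. The part of $M$ outside the discs, the paths in the sources, and the two paths in each crossing then contain a model of $H'$ in $G'$. In this model the branch sets of the vertices of $H$ meet $T$.

It remains to transfer the model to $G$. We may take all the paths in the graphs $J_i$ to be chordless, and we claim that they then contain no buried vertex. Their ends are not buried. A buried vertex is not adjacent to a core, since it would otherwise be adjacent in $\Gamma$ to a rim vertex. So a path through a vertex inside a flap triangle contains two non-consecutive vertices of that triangle. The edge between them is a chord. It lies in $J_i$, because $\partial\Delta_i\subseteq\Gamma^-$ does not enter the triangle. This proves the claim.

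Let $L\subseteq G'$ consist of a spanning tree of each branch set and one edge for each edge of $H'$. It has no buried vertex and no triangle. By~\eqref{eq:three}, the edges of $L$ between neighbors of one far flap form a star, if there are any. Contracting the flap into the center of this star creates all of them. Doing so for all far flaps gives a $T$-rooted $H$-minor in $G$, a contradiction.
\end{proof}

The number of holes that are not live may be much larger, but a tree can be untangled near them. A \emph{cross} at hole $i$ is a pair of disjoint paths whose four ends alternate on the cycle $C_3$ of $\Delta_i$, and which otherwise lie strictly inside $C_3$ or in the core. The next lemma is a variant of a familiar step in proofs of the flat wall theorem.

\begin{lemma}\label{lem:flat}
If hole $i$ is not live, then $J_i$ contains no cross.
\end{lemma}
\begin{proof}
Let $P,P'$ be a cross. If $P$ avoided $C_1$, it would be drawn between $C_1$ and $C_3$. It would then separate the ends of $P'$, with all neighbors of the core on one side, which is impossible. So both paths meet $C_1$, and some subpath of $C_1$ joins a vertex $x\in P$ to a vertex $x'\in P'$ without meeting $P\cup P'$ elsewhere. Together with $C_3$, $P$ and $P'$, this subpath forms a subdivision of $K_{3,3}$. Its branch vertices are $x$, $x'$ and the four ends.

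Take the graph $J^+\supseteq J_i$ from Theorem~\ref{thm:twopaths}. We show that each $W_\tau$ contains at most one branch vertex. None of $C_1,C_2,C_3$ lies within $W_\tau\cup\tau$, as four disjoint spokes join it to $y_1,\dots,y_4$. So each of these cycles that meets $W_\tau$ contains two vertices of $\tau$. It follows that $W_\tau$ meets at most one of them, and two cases remain.
\begin{itemize}
\item Suppose $W_\tau$ contains $x$ and $x'$. Then it avoids $C_3$, so $P$ and $P'$ each contain two vertices of $\tau$.
\item Suppose $W_\tau$ contains two of the ends. Then $C_3$ contains two vertices of $\tau$, and $W_\tau$ avoids $C_2$. From each of the two ends, follow its path until it first meets $C_2$. These two subpaths are disjoint, since both $P$ and $P'$ reach $C_1$. Each contains a vertex of $\tau$ that is not on $C_3$.
\end{itemize}
Both cases contradict $|\tau|=3$.

Now choose a subdivision of $K_{3,3}$ in $J^+$ with the same branch vertices and as few vertices as possible. It has no subdividing vertex in any $W_\tau$, since $W_\tau\cup\tau$ is a clique. So it lies in the plane graph with at most one vertex added in each triangular face. That graph is planar, a contradiction.
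\end{proof}

\subsection{Proof of Lemma~\ref{lem:width}}

If the piece is irreducible and $\mu\ge3$, the bound $O(h)$ is proved with the live holes defined above. For the bound $O(\alpha)$, and when $\mu\le2$, we declare all holes to be live. A vertex of $D\cap U$ is \emph{special} if it belongs to a live hole, and \emph{ordinary} otherwise. A segment of a live hole is also called live.

\paragraph*{Removing the flaps.}
Consider the subforest of $S$ induced by the ordinary vertices and the flaps in $D^\circ$, and root each of its components. Let $S'$ be a component of $S[F]$, where $F\subseteq D^\circ$ is a flap. Its neighbors in this forest are ordinary, and all but at most one of them are its children. If $S'$ has no child, delete it. Otherwise contract $S'$ into one of its children $x$, and let $K_x\subseteq N(F)$ be the set of ordinary neighbors of $S'$ in $S$. Each $x$ is chosen at most once, as it has only one parent. Put $K_x=\emptyset$ for the other ordinary vertices $x$.

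The result is a forest $\Lambda$ on the ordinary vertices. Its edges join linked vertices, and every vertex of $K_x\setminus\{x\}$ is adjacent to $x$ in $\Lambda$. Let $Q$ be the union of $\Lambda$, the live segments, and all edges of $\Gamma$ with an end on a live segment.

\paragraph*{The treewidth of $Q$.}
If all holes are live, then $Q\subseteq\Gamma$. Otherwise, the only parts of $Q$ that are not drawn in $\Sigma$ lie in the vortices at holes that are not live. For such a hole $i$, let $\Lambda_i$ be the part of $\Lambda$ that lies in the core, inside $C_3$, or on $C_3$. A cross in $\Lambda_i$ would give a cross in $J_i$. Indeed, edges that come from far flaps are present in $J_i$. Edges that come from near flaps can be expanded through their trees $S'$, and two disjoint paths never use the same $S'$, because all edges created from it share an end.

By Lemma~\ref{lem:flat}, the forest $\Lambda_i$ therefore has no cross. Each bridge of $C_3$ in $C_3\cup\Lambda_i$ is a tree, and each of its edges splits its attachments into two arcs of their cyclic order. So it can be drawn inside $C_3$. No two bridges have alternating attachments. No two share three attachments, since $\Lambda_i$ is a forest. Thus all bridges can be drawn inside $C_3$ at once.

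This embeds $Q$ in $\Sigma$ and leaves the live holes empty. Put a new vertex in each live hole, joined to all vertices of its segments. Deleting the closed neighborhoods of the new vertices leaves the forest $\Lambda$. By Lemma~\ref{lem:tw}, $Q$ has treewidth $O(\sqrt{(g+1)(g+p')})$, where $p'$ is the number of live holes. This is always $O(\mu)$, and hence $O(\alpha)$. For an irreducible piece with $\mu\ge3$, Lemma~\ref{lem:few} gives
\[
(g+1)(g+p')\le(g+1)(g+h)+(g+1)q\le 6h^2+36h^2,
\]
so the treewidth is $O(h)$.

\paragraph*{Building the decomposition.}
We represent vertices by connected subsets of $Q$:
\[
I'_u=I_u\ \text{ ($u$ special)},\qquad I'_u=\{u\}\cup\{x:u\in K_x\}\ \text{ ($u$ ordinary)},\qquad I'_{a_v}=\{v\}.
\]
The last choice is possible because red holes are live. Take an optimal tree decomposition of $Q$, and replace each bag $B$ by
\[
Z\cup E_D\cup\{u:I'_u\cap B\ne\emptyset\}.
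\]
A vertex $v\in B$ on a live segment contributes $X_v\cap D$, and $a_v$ if it exists. An ordinary vertex $x\in B$ contributes $\{x\}\cup K_x$. So both properties of the lemma hold. Moreover, vertices whose sets $I'$ pairwise touch lie in a common bag.

Suppose that $u,u'\in D\cap U$ are linked and $u$ is special. Then either they lie in a common bag of a vortex, or $u$ is on a live segment and $uu'$ is an edge of $\Gamma$. In both cases $I'_u$ and $I'_{u'}$ touch. Edges of $S$ between ordinary vertices are edges of $\Lambda$. So all edges of $S$ within $Z\cup(D\cap U)$ are covered. So are the spine edges, since each of them follows an edge of a live segment or has both ends in $E_D$.

Finally, let $S'$ be a component of $S[F]$ for a flap $F\subseteq D^\circ$. If it has at least two ordinary neighbors in $S$, then they form a set $K_x$, and all their sets $I'$ contain $x$. By the previous paragraph, the sets $I'$ of all its neighbors in $D$ then touch pairwise. So some bag contains $N_S(S')$. Attach to this bag a tree decomposition of $S'$ of width at most one, with $Z\cup E_D\cup N_S(S')$ added to every bag. As $N_S(S')\subseteq N(F)$, the new bags have the first property as well. \qed

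\section{Description of algorithm}

Section~\ref{ssec:guides} defines the virtual tree that steers the algorithm. Section~\ref{ssec:dp} solves \ST{} when such a tree is given, and Section~\ref{ssec:algo} computes one.

\subsection{Guides}\label{ssec:guides}

A \emph{guide} is a pair $(A,\cK)$. Here $A$ is a tree of maximum degree three with $V(A)\cap V(G)=T$; its other vertices and all its edges are virtual. The family $\cK$ consists of subsets of $V(G)\cup V(A)$ and includes all singletons. The guide has \emph{width} at most $\kappa$ if, for every spanning tree $S$ of $G$, the graph $S\cup A$ has a tree decomposition in which each bag is covered by $\kappa$ members of $\cK$. A guide does not depend on the weights.

\subsection{Dynamic programming along a guide}\label{ssec:dp}

The subproblems below resemble the block Steiner forests of~\cite{KNL}.

\begin{lemma}\label{lem:dp}
Given a guide $(A,\cK)$ of width at most $\kappa$ whose sets have size at most $b$, \ST{} can be solved in $(b\kappa)^{O(b\kappa)}|\cK|^{O(\kappa)}$ time.
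\end{lemma}
\begin{proof}
Call a vertex set \emph{small} if it is covered by $\kappa+1$ members of $\cK$. Call $X\subseteq T$ \emph{admissible} if, for some small set $B$, it is the set of terminals in a union of components of $A-B$. A \emph{state} is a pair $(X,\pi)$, where $X$ is admissible and $\pi$ is a partition of a small set $V(\pi)\subseteq V(G)$. Since $A-B$ has at most $3|B|+1$ components, the number of states is $\nu=(b\kappa)^{O(b\kappa)}|\cK|^{O(\kappa)}$.

We derive states, each with a cost, by two rules.
\begin{itemize}
\item[\textbf{R1}] For every vertex $v$, derive $(\emptyset,\{\{v\}\})$ at cost $0$. For every edge $uv$ of $G$, derive $(\emptyset,\{\{u,v\}\})$ at cost $w_{uv}$.
\item[\textbf{R2}] Suppose $(X_1,\pi_1)$ and $(X_2,\pi_2)$ have been derived. Let $\rho$ be the partition of $V(\pi_1)\cup V(\pi_2)$ obtained by merging intersecting blocks of $\pi_1$ and $\pi_2$. At the sum of the two costs, derive any state $(X,\pi)$ such that $X\subseteq X_1\cup X_2\cup V(\rho)$ and $\pi$ is the restriction of $\rho$ to a set that meets all its blocks.
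\end{itemize}
Fix a terminal $r$. We claim that the least cost at which $(T\setminus\{r\},\{\{r\}\})$ can be derived is the weight of an optimal Steiner tree.

By induction, if $(X,\pi)$ is derived at some cost, then there is an edge set of at most that weight which connects each block of $\pi$ and joins each terminal of $X$ to $V(\pi)$. For \textbf{R2} we take the union of the two edge sets; it does not matter whether they overlap. So the least cost is at least the optimum.

Conversely, let $S$ be an optimal Steiner tree. It extends to a spanning tree, so $S\cup A$ has a tree decomposition whose bags are small and contain $r$. Make the decomposition nice, with root and leaf bags $\{r\}$, and with each edge of $S$ introduced exactly once. For a node $x$ with bag $B_x$, let $V_x$ be the union of the bags at or below $x$. Let $S_x$ be the forest on $V(S)\cap V_x$ formed by the edges introduced at or below $x$. Put $X_x=T\cap(V_x\setminus B_x)$, and let $\pi_x$ be the partition of $B_x\cap V(S)$ given by the components of $S_x$.

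The set $X_x$ is admissible, because $B_x$ separates $V_x\setminus B_x$ from the rest of $A$. Every component of $S_x$ meets $B_x$, because $S$ is connected and $r\in B_x$. It follows by induction that $(X_x,\pi_x)$ can be derived at cost $w(S_x)$. At a leaf we use \textbf{R1}. At a join node we apply \textbf{R2} to the states of the two children. At any other node we apply \textbf{R2} to the state of the child and a state from \textbf{R1}. That state is the one for the introduced vertex or edge of $S$ if there is one, and the one for $r$ otherwise. At the root this proves the claim.

Costs are non-negative, so each derivable state has a cheapest derivation of depth at most $\nu$. We find all of them in $\nu$ rounds, each of which tries \textbf{R2} on all triples of states. An optimal tree is recovered from the derivation.
\end{proof}

\subsection{Our algorithm}\label{ssec:algo}

We compute the decomposition of Theorem~\ref{thm:structure}, build a guide recursively, and apply Lemma~\ref{lem:dp}. The family $\cK$ consists of all singletons and of all sets $Z$, $E_D$, $X_v$ and $N(F)$ that occur in the recursion.

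Each recursive call receives a connected set $D$ that meets $T$. It returns a tree $A_D$ of maximum degree three with a virtual leaf $a_D$, its \emph{root}. The vertices of $G$ in $A_D$ are the terminals of $D$, and they are leaves. We maintain the following invariant, for some $\kappa=O(h)$.
\begin{quote}
For every spanning tree $S$ of $G$, the graph $S[N[D]]\cup A_D$ has a tree decomposition in which each bag is covered by $\kappa$ members of $\cK$, and some bag contains $N(D)\cup\{a_D\}$.
\end{quote}
For $D=V(G)$ this says that we have a guide of width at most $\kappa$. When we verify the invariant, vertices of $G$ outside $N[D]$ are dropped from the bags.

\paragraph*{Combs.}
A \emph{comb} from a vertex $a$ to a list of \emph{targets} is a path that starts at $a$ and has one new vertex per target, together with an edge from each new vertex to its target. Suppose that, for some set $B$, each target is either a terminal in $B$ or the root $a_{D'}$ of a call with $N(D')\subseteq B$. The comb has a path decomposition in which each bag consists of $B\cup\{a\}$ and at most three more vertices. The decomposition for each $D'$ can be attached to it along $N(D')\cup\{a_{D'}\}$.

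\paragraph*{Splitting.}
To \emph{split} $D$ at a set $Z\supseteq N(D)$, we make a call for each component of $G[D\setminus Z]$ that meets $T$. We join the resulting trees by a comb from a new vertex $a_D$ to their roots and to the terminals in $D\cap Z$. For the invariant, use the comb with $B=Z$. The components without terminals induce a subforest of $S$. We cover it by a tree decomposition of width at most one, with $Z$ added to every bag.

\paragraph*{Entering a node.}
If all nodes are exceptional, then there are only two nodes and $|T|\le\alpha$, and we simply split $V(G)$ at $T$. Otherwise we root the decomposition at a node that is not exceptional. Let $\sigma(t)$ be the adhesion set between a node $t$ and its parent, with $\sigma(t)=\emptyset$ at the root.

A call that \emph{enters} $t$ receives a component $D$ of $G-\sigma(t)$ that meets $T$ and lies in the bags at or below $t$. Such a node $t$ is not exceptional. The first call enters the root with $D=V(G)$. Let $U$ be the bag of $t$, let $Z_0$ consist of $\sigma(t)$ and the apices of $t$, and split $D$ at $Z_0$.

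After a split at a set $Z_0\cup X(Y)$, where initially $Y=\emptyset$, each component $D'$ that meets $T$ is treated as follows. If $D'$ avoids $U$, then it is a flap below some child of $t$, and we enter that child with $D'$. Otherwise we process the piece $(Y,D')$.

\paragraph*{The piece $(Y,D)$ is reducible.}
We try all candidates. If a candidate $Y'$ reduces the piece, we split $D$ at $Z_0\cup X(Y\cup Y')$.

\paragraph*{The piece $(Y,D)$ is irreducible.}
For each flap $F\subseteq D$ that contains a terminal, we enter the child of $t$ below which $F$ lies. The tree $A_D$ consists of the spine, the trees $A_F$, and a comb from each $a_v$ to the items placed at $v$. Here a flap $F$ is represented by its root $a_F$.

For the invariant, take the decomposition from Lemma~\ref{lem:width}. For each $a_v$ it has a bag containing $a_v$ and $B=Z\cup(X_v\cap D)$. The set $B$ contains the terminals placed at $v$ and the neighborhoods of the flaps placed at $v$. So the decomposition of the comb can be attached to that bag. Every bag from Lemma~\ref{lem:width} contains $Z\cup E_D\supseteq N(D)\cup\{a_D\}$.

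\paragraph*{Runtime analysis.}
By Lemma~\ref{lem:complexity}, each branch of the recursion performs at most $2\alpha$ reductions at one node. For a fixed node and a fixed number of reductions, the sets $D$ of the pieces are disjoint. So there are $O(\alpha n)$ calls per node, and $|\cK|=O_H(n^{O(1)})$.

A candidate has at most $\max\{4\theta+4,\alpha h\}$ vertices, so $|Y|=O_H(1)$ throughout. Since $|Z|\le2\alpha+\alpha|Y|$ and $|E_D|\le2(\alpha+|Y|)+1$, all members of $\cK$ have size $O_H(1)$. A piece has $n^{O(h)}$ candidates, and each is tested in polynomial time by computing its subpieces and tracing their faces. Hence the guide is found in $O_H(n^{O(h)})$ time. As $\kappa=O(h)$, Lemma~\ref{lem:dp} gives the first part of Theorem~\ref{thm:main}.

For the second part we perform no reductions, and we treat every piece as in the irreducible case. This version does not use $\theta$ or the results of Sections~\ref{ssec:patterns} and~\ref{ssec:holes}. Now $Y=\emptyset$ throughout, all members of $\cK$ have size $O(\alpha)$, and Lemma~\ref{lem:width} gives $\kappa=O(\alpha)$. Since $\alpha=k^{O(1)}$, the running time is $2^{k^{O(1)}}n^{k^{O(1)}}$. This completes the proof of Theorem~\ref{thm:main}. \qed

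\section{Encoding constraint satisfaction problems}

We prove Theorem~\ref{thm:lower} with the flower gadget of Kisfaludi-Bak, Nederlof and van Leeuwen.

\begin{theorem}[{\cite[Section 4]{KNL}}]\label{thm:flower}
For every power of two $N\geq4$, one can construct in $N^{O(1)}$ time a plane graph with positive integer weights, the \emph{flower}, with the following properties. Its terminals lie on one face, and it has non-terminal \emph{portals} $p_1,\dots,p_{2N}$ in this order on the outer face. Among the forests that connect every terminal to a portal, each one of minimum weight has exactly two components, and these contain $p_a$ and $p_{N+a}$ respectively, for some $a\in[N]$. Every $a\in[N]$ occurs in this way.
\end{theorem}

Each of the two components contains only one portal, since otherwise an edge could be deleted.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that the domain is $[N]$ for a power of two $N\geq4$, and that every constraint allows some pair of values. Replace each variable by one copy per occurrence, and chain the copies by equality constraints. There are now $O(m)$ variables and constraints, and each variable occurs at most three times.

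\emph{Squares.} Let $L=N^2$. A \emph{square} is the plane graph on $\{0,\dots,L\}^2$ with edges of weight one in the directions $(1,0)$, $(0,1)$ and $(1,1)$. For $a,b\in[N]$, the rays from $(Nb,a)$ in the directions $d_1=(-1,0)$, $d_2=(0,-1)$ and $d_3=(1,1)$ end at
\[
P_1(a,b)=(0,a),\qquad P_2(a,b)=(Nb,0),\qquad P_3(a,b)=(L,\,L-Nb+a).
\]
We say that $P_j(a,b)$ lies on \emph{side} $j$. Note that $P_3(a,b)$ determines both $a$ and $b$. The functions
\[
\varphi_1(x,y)=y/2-x,\qquad\varphi_2(x,y)=x/2-y,\qquad\varphi_3(x,y)=(x+y)/2
\]
sum to zero. A step along an edge increases $\varphi_j$ by at most one, with equality only in direction $d_j$.

A tree that contains one point $P_j$ of the above form on each side has edge-disjoint paths from some vertex to the three points. So its weight is at least $\sum_j\varphi_j(P_j)$. This weight can be attained if and only if there is one pair $(a,b)$ with $P_j=P_j(a,b)$ for $j=1,2,3$.

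\emph{The instance.} Take one square for each variable and each constraint, $s$ squares in total. In the square of a variable, the value $a$ is represented on side $j$ by $P_j(a,a)$. In the square of a constraint, a value $a$ of its first variable is represented by $(0,a)$ on side~$1$, and a value $b$ of its second variable by $(Nb,0)$ on side~$2$. Each allowed pair $(a,b)$ is represented by $P_3(a,b)$ on side~$3$.

For each occurrence of a variable in a constraint, take a flower and reserve a side of the square of the variable. For all $a\in[N]$, join $p_a$ to the point that represents $a$ on this side. Join $p_{N+a}$ to the point that represents $a$ on the corresponding side of the square of the constraint. Every side without a flower gets a \emph{selector}. This is a star with unit weights whose center is a terminal, and whose leaves, also called portals, are joined one-to-one to the representing points of that side. An edge from a portal to a point $P$ on side $j$ is a \emph{link}, and has weight $L-\varphi_j(P)\ge0$.

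Add a terminal $r$, joined to all vertices of all squares by edges of weight $\omega=3Ls+1$. Let $\beta=s(\omega+3L)$, and multiply all weights within flowers and selectors by $\beta+1$. Let $\beta_0$ be the sum, over these gadgets, of the least weight needed to connect their terminals to portals. We ask for a Steiner tree of weight at most $\beta_0+\beta$.

\emph{Equivalence.} A satisfying assignment gives such a tree. Use the corresponding optimal forest in each gadget, and use three rays, three links and one edge to $r$ for each square.

Conversely, consider a tree within the budget. It is optimal within each gadget, since any excess costs at least $\beta+1$. So for each side of each square there is exactly one gadget component with terminals whose portal is linked to that side, and it is attached to the rest of the tree only by this link. Different squares are therefore connected only through $r$, and each square needs an edge to $r$. As $\omega>3Ls$, each has exactly one. Thus the three chosen points of a square are connected within the square. Together with their links this costs at least $3L$, and the budget forces equality for every square.

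Hence the three sides of a variable represent the same value, and the first two sides of a constraint represent an allowed pair. By Theorem~\ref{thm:flower}, the two sides joined by a flower represent the same value. This is a satisfying assignment.

\emph{No large rooted grid.} Draw each square and each gadget in its own disc. The links between a gadget and a side are in monotone order, so they fit into one band. There are $O(m)$ bands, so $G-r$ has Euler genus $O(m)$. The terminals of each gadget lie on one face. With one more handle per gadget we can therefore add a vertex $z$ adjacent to all of $T\setminus\{r\}$, and the resulting graph $G^+$ still has Euler genus $O(m)$.

A $T$-rooted $k\times k$ grid minor in $G$ contains $\lfloor k/3\rfloor^2-1$ disjoint $T$-rooted $3\times3$ grid minors that avoid $r$. Each of them forms a non-planar graph together with $z$. So $G^+$ has a minor with that many non-planar blocks. Euler genus is additive over blocks~\cite{SB}, and hence $k=O(\sqrt m)$.
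\end{proof}

\end{document}
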